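\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amssymb}
\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Exact conformal predictive intervals under interval censoring: a cyclic approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conformal prediction owes its finite-sample guarantee to the rank of a new outcome among the observed outcomes. For right-censored data, \cite{qin2024} obtained asymptotic coverage by re-weighting the observed failures. Under interval censoring no failure time is observed, and the available conformal methods either cover the whole censoring interval or are valid only asymptotically.
We show that exact conformal prediction is nevertheless possible, even when each subject is examined only once. Insert a uniform pseudo-response at the failure time of a new subject and compute the isotonic regression of the current status indicators. The fitted value at the inserted point is exactly uniformly distributed.
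From any working regression model we then construct lower and upper predictive bounds whose error probabilities \emph{equal} their nominal values. This holds for every sample size, every joint distribution of failure time and covariates, and all examination times that are independent of both. The bounds approach their oracle counterparts at the minimax rate $n^{-1/3}$.
For covariate-dependent examination times we give a procedure that is exact if either of two working models is correct, and we show that some such assumption is needed.
\end{abstract}

\section{Introduction}

Conformal prediction turns an arbitrary working model into a predictive interval with a guaranteed coverage probability \citep{vovk2005}. This is attractive in medical research, where prognostic models are seldom correct and patients want to know the range in which their own outcome will fall.
Many outcomes of interest, however, cannot be timed. Progression of a breast cancer is found at a scan, an occult tumour at necropsy, and a past infection in a serological survey. Each examination tells us only whether the event has already happened. Such data are called interval censored, or current status data when there is one examination per subject.

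The conformal argument appears to have nothing to work on here. There are no residuals to rank and no uncensored subjects to re-weight. Even the marginal distribution of the failure time can be estimated only at the rate $n^{-1/3}$, so one might expect a finite-sample guarantee to need a safety margin of that order.

We prove that no margin is needed. When the subjects are arranged on a cycle in the order of their examinations, the observed indicators become exact comparisons between the new subject and the others with respect to certain hidden scores. This restores the symmetry on which conformal inference rests. It gives predictive intervals with exact coverage and rate-optimal accuracy, without estimating censoring weights.

We first review predictive intervals and the conformal methods for censored outcomes. Section~\ref{sec:main} contains the procedure and the main theorems, and Section~\ref{sec:ext} several extensions. All proofs are in the Appendix.

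\section{Preliminaries}

\subsection{Traditional predictive intervals}

Let $T\in(0,\infty]$ be a failure time and $X$ a vector of covariates. The traditional approach fits a model for $T$ given $X$ and reports two fitted quantiles. Its coverage depends on the model being correct.

Without covariates, one may use the nonparametric maximum likelihood estimator (NPMLE) of the distribution function $F$ of $T$. For current status data this is the isotonic regression of the indicators on the examination times \citep{ayer1955}. It converges at the rate $n^{-1/3}$ to a non-normal limit \citep{gw1992}, and the bootstrap based on it is inconsistent \citep{sen2015}. Finite-sample confidence limits for $F$ are available \citep{kim2021,dimitriadis2023}. They can be inverted into predictive bounds, which then carry the width of the confidence limits as a safety margin.

\subsection{Conformal predictive interval}

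Let $S_1,\ldots,S_{n+1}$ be exchangeable scores without ties, and let $V$ be an independent uniform variable on $(0,1)$. Then
\begin{equation}\label{eq:rank}
\frac{V+\sum_{i=1}^n I(S_i<S_{n+1})}{n+1}
\end{equation}
is uniform on $(0,1)$ \citep{vovk2005}. If the score increases with the outcome, inverting this pivot gives a bound $\wh L_\alpha$ with
\begin{equation}\label{eq:exact}
P\{T_{n+1}\le \wh L_\alpha(X_{n+1})\}=\alpha .
\end{equation}
We call such a bound \emph{exact}. It is a lower bound for small $\alpha$ and an upper bound for $\alpha$ near one. Exactness alone is easy to achieve by reporting $\infty$ with probability $\alpha$ and $0$ otherwise. The value of conformal prediction is that its bound is exact and also converges to the bound that one would use if the distribution of the score were known. We require both properties.

\subsection{Conformal inference for survival data}

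\cite{candes2023} and \cite{gui2024} constructed lower bounds under type I right censoring. \cite{qin2024} proposed one- and two-sided intervals for general right censoring, calibrated by re-sampling the observed failures with inverse probability of censoring weights. Further methods based on weighting or imputation are due to \cite{davidov2025}, \cite{sesia2025} and \cite{farina2025}. These methods use subjects whose status at the candidate bound is observed, and a positive probability of such an observation. A subject with current status data is, in general, examined at the candidate bound with probability zero.

For interval-censored outcomes, \cite{meixide2024} gave two procedures. One imputes scores from the fitted model and is justified asymptotically. The other calibrates the left endpoint of the censoring interval and is valid in finite samples. \cite{liu2025} constructed sets that cover the entire censoring interval. Like the method of \cite{holmes2024} for right censoring, the last two guarantees need no assumption on the censoring mechanism, but they remain conservative however large the sample is. With current status data, a lower bound for the left endpoint must be zero with probability at least the proportion of positive examinations minus $\alpha$. \cite{loots2026} studied lower and upper predictive probabilities for interval-censored data. We know of no earlier bound for current status data that is both exact and consistent.

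Some of our tools come from other problems. Venn--Abers predictors refit an isotonic regression after inserting the label 0 or 1, in order to calibrate the probability of a binary label \citep{vovk2014}. \cite{gibbs2025} obtained exact coverage for uncensored outcomes by randomising the dual variable of a quantile regression, and our pseudo-response plays a similar role. Cyclic shifts were used in conformal inference for time series by \cite{chernozhukov2018}. \cite{soloff2024} derived an exact identity for the Grenander estimator by integrating the derivative of a minimum, and our Lemma~2 uses the same device. The main new ingredient is the hidden score in (\ref{eq:hidden}) below, which lets these tools act on outcomes that are never observed.

\section{Cyclic conformal predictive intervals}\label{sec:main}

There are $n$ calibration subjects $(X_i,T_i)$ and a new subject $(X_{n+1},T_{n+1})$. The working model is fitted on separate training data, on which we condition throughout. Each calibration subject is examined $K\ge1$ times. The pooled examination times are
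\[
0<c_1\le c_2\le\cdots\le c_{Kn}<\infty ,
\]
and examination $j$ belongs to the subject $i(j)\in\{1,\ldots,n\}$ with $i(j)\equiv j \pmod n$. We observe the covariates, the times $c_j$ and the indicators
\[
\Delta_j=I(T_{i(j)}\le c_j).
\]
For $K=1$ this is the general current status model, with the subjects numbered by examination time. For $K>1$ the subjects are seen in the same order in every round, as in periodic screening. Other schedules are treated in Section~\ref{sec:other}.

We put $c_j=0$ for $j\le0$ and $c_j=\infty$ for $j>Kn$. Then $\Delta_j$ is known for every $j\in\Zint$, being 0 for $j\le 0$ and 1 for $j>Kn$. Define $k(t)=\min\{j:t\le c_j\}$. The only condition for exactness is the following.
\begin{itemize}
\item[(C.1)] Given the examination times, $(X_i,T_i)$, $i=1,\ldots,n+1$, are exchangeable.
\end{itemize}
It holds if the pairs are independent and identically distributed (iid) and independent of the examination times, with ties among these times broken at random. The examination times may be fixed, tied or mutually dependent. They need not cover the support of $T$, and $T$ may have atoms, including a cure fraction at $\infty$. Throughout, $0<\alpha<1$ and $V$ is uniform on $(0,1)$, independent of everything else.

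We begin with $K=1$ and no covariates. For $k=1,\ldots,n+1$, let $\wh p_k$ be the $k$th coordinate of the isotonic regression of $(\Delta_1,\ldots,\Delta_{k-1},V,\Delta_k,\ldots,\Delta_n)$, that is,
\begin{equation}\label{eq:pk}
\wh p_k=\max_{0\le i\le k-1}\ \min_{k-1\le j\le n}\ \frac{V+\sum_{i<l\le j}\Delta_l}{j-i+1}.
\end{equation}
The formula shows that $\wh p_k$ is nondecreasing in $k$, in $V$ and in each $\Delta_l$. Set
\[
\wh k=\#\{k:\wh p_k<\alpha\},\qquad \wh L_\alpha=c_{\wh k}.
\]

\noindent{\bf Theorem 1.} Let $K=1$ and assume (C.1).
\begin{itemize}
\item[(a)] The variable $\wh p_{k(T_{n+1})}$ is uniform on $(0,1)$. Hence $P(T_{n+1}\le\wh L_\alpha)=\alpha$.
\item[(b)] Let the $T_i$ be iid with distribution function $F$, and let $x>0$, $l\ge1$ and $0\le i\le n$. If $F(c_{i+1})\ge\alpha+x$, then $P(\wh k>i+l)\le e^{4x-2lx^2}$. If $F(c_i)\le\alpha-x$, then $P(\wh k\le i-l)\le e^{4x-2lx^2}$.
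\end{itemize}

Part (a) is the counterpart of (\ref{eq:rank}) for current status data. Part (b) says that the bound lies within about $x^{-2}$ examinations of those at which $F$ is within $x$ of $\alpha$. The procedure is a small modification of the traditional one: replacing $V$ by the constant $\alpha$ gives the last examination time at which the NPMLE is below $\alpha$. Replacing $V$ by 1 gives a non-randomised lower bound with error probability at most $\alpha$.

\medskip
\noindent{\bf Remark.} The reason for exactness is as follows. Insert the new subject into the list of examinations at its own failure time. Number the resulting list so that the new subject is entry 0, and let $T_{(p)}$ be the failure time of the subject at entry $p$. Define the hidden scores
\begin{equation}\label{eq:hidden}
A_p=k(T_{(p)})-\frac{n}{n+1}\,p .
\end{equation}
These are not observed for the calibration subjects. Yet the indicator recorded at entry $p$ is exactly $I(A_p<A_0)$. Moreover, rotating the list changes all the hidden scores by the same constant. The data therefore compare the new subject with the others in an order that does not depend on which subject is the new one.

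\medskip
We now bring in covariates, for any $K\ge1$. As in conformalised quantile regression \citep{romano2019}, we move a fitted quantile by an amount chosen on the calibration data. The amount is measured on a clock that advances by one at each examination of a randomly chosen group of \emph{markers}. Inserting the new subject does not disturb this clock, which is what makes the predictive set an interval. Fix $1\le J<n$ and put $\nu=n-J$.
\begin{itemize}
\item[]{\bf Step 1.} From the training data, obtain a fitted conditional $\alpha$-quantile $\wh q_\alpha(x)$ and the average number $\wh G(t)$ of examinations per subject up to time $t$. Put $\mu(x)=\wh G\{\wh q_\alpha(x)\}$ and $m(x)=\lceil J\mu(x)\rceil$.

\item[]{\bf Step 2.} Choose $J$ calibration subjects uniformly at random as markers. List the indices of their examinations as $\cdots<e_0\le0<e_1<e_2<\cdots$. Put $b_l=c_{e_l}$ and $g(j)=\min\{l:j\le e_l\}$.

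\item[]{\bf Step 3.} Give each examination $j\in\Zint$ of a non-marker the position $R_j=g(j)-m(X_{i(j)})$. With sums over these examinations, define for $r\in\Zint$
\[
Z(r)-Z(r-1)=\sum_{R_j=r}(\Delta_j-\alpha),\qquad Z(0)=0,\qquad D(r)=\sum_{r<R_j\le r+J}\Delta_j .
\]

\item[]{\bf Step 4.} Find $a=\inf\{r\in\Zint:D(r)+V\ge\alpha(\nu+1)\}$.

\item[]{\bf Step 5.} If $a=\pm\infty$, put $\wh s=a$. Otherwise let $\wh s$ be the largest $s\in\{a,\ldots,a+J-1\}$ such that
\begin{equation}\label{eq:window}
\min_{s\le r<a+J}Z(r)+V-\alpha<\min_{a\le r<s}Z(r),
\end{equation}
where an empty minimum is $\infty$.

\item[]{\bf Step 6.} Return $\wh L_\alpha(x)=b_{m(x)+\wh s}$, where $b_{-\infty}=0$ and $b_\infty=\infty$.
\end{itemize}
Since $R_{j+n}=R_j+J$, the sum $D(r)$ has one term for each non-marker, and it is nondecreasing in $r$. The correction $\wh s$ is computed once and serves for all new subjects.

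\medskip
\noindent{\bf Theorem 2.} Assume (C.1). For every $K\ge1$, every $1\le J<n$ and every integer-valued function $m$ determined by the training data,
\[
P\{T_{n+1}\le\wh L_\alpha(X_{n+1})\}=\alpha ,
\]
conditionally on the examination times. Consequently the interval $(\wh L_{\alpha/2}(X_{n+1}),\wh L_{1-\alpha/2}(X_{n+1})]$ has error probability exactly $\alpha/2$ on each side, and coverage at least $1-\alpha$. If both endpoints use the same $m$, the same markers and the same $V$, the coverage is exactly $1-\alpha$.

\medskip
To be accurate as well as exact, a bound needs examinations near the relevant quantile. We quantify this under two further conditions.
\begin{itemize}
\item[(C.2)] The pairs $(X_i,T_i)$ are iid. Before sorting, subject $i$ is examined at the times $G^{-1}(U_i+\ell)$, $\ell=0,\ldots,K-1$, where the $U_i$ are iid uniform on $(0,1)$ and independent of the pairs. The unknown function $G$ is continuous and nondecreasing, with $G(0)=0$ and $G(\infty)=K$, and $G^{-1}(u)=\sup\{t\ge0:G(t)\le u\}$ with $\sup\emptyset=0$.
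\item[(C.3)] Let $H$ be the distribution function of $W=G(T)-\mu(X)$. For some $\kappa>0$ and $0<\eta<\min(\alpha,1-\alpha)$, the function $\overline H$ obtained by truncating $H$ to $[\alpha-\eta,\alpha+\eta]$ is Lipschitz with constant $\kappa$.
\end{itemize}
For $K=1$, (C.2) says that the examination times are iid from a continuous distribution $G$. Condition (C.3) holds, for example, if the conditional density of $T$ given $X$ is at most $\kappa G'$. The oracle version of our bound is
\[
L^*_\alpha(x)=G^{-1}\{\mu(x)+\lambda^*\},\qquad H(\lambda^*)=\alpha .
\]
We measure accuracy by the probability that the two bounds disagree about the new subject,
\[
d(\wh L,L^*_\alpha)=P\big[I\{T_{n+1}\le\wh L(X_{n+1})\}\ne I\{T_{n+1}\le L^*_\alpha(X_{n+1})\}\big].
\]
This bounds the mean absolute error of the coverage conditional on the calibration data and the randomisation. When $L^*_\alpha$ has conditional error probability $\alpha$ at every $x$, it does so even if we also condition on $X_{n+1}$.

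\medskip
\noindent{\bf Theorem 3.}
\begin{itemize}
\item[(a)] Assume (C.2) and (C.3), and put $n_*=\min(J,n-J)$. There is an absolute constant $C_0$ such that
\[
d(\wh L_\alpha,L^*_\alpha)\le\frac{C_0}{\eta}\left\{\Big(\frac{\kappa}{n_*}\Big)^{1/3}+\frac{1+\kappa}{\sqrt{n_*}}\right\}.
\]
\item[(b)] Assume (C.2) with no covariates, $G(t)=\min(t,K)$ known, and $n\ge K$. For every possibly randomised bound $\wh L$, exact or not, there is a distribution of $T$ on $[0,K]$ with density at most $2/K$ under which
\[
d(\wh L,L^*_\alpha)\ge\frac{\min(\alpha,1-\alpha)}{40}\,(nK^2)^{-1/3}.
\]
\end{itemize}

Thus with $J=\lfloor n/2\rfloor$ and fixed $K$, the exact bound attains the minimax rate $n^{-1/3}$, whatever the dimension of $X$ and whether or not the working model is correct. If examinations become more frequent, so that $\kappa$ is of order $1/K$, the upper bound improves until it reaches the uncensored rate $n^{-1/2}$ at $K\asymp\sqrt n$.

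\section{Several extensions}\label{sec:ext}

\subsection{Covariate-dependent examination times}

In a multi-site study the examination schedule may differ between sites. If (C.1) holds within each site, we can apply the procedure to the subjects at the site of the new subject. Theorem~2 then gives exact coverage conditional on the site.

For dependence on general covariates, let $K=1$ and let $(X_i,T_i,C_i)$ be iid, where $C_i$ is the examination time and $T$ and $C$ are independent given $X$. Let $s(x,t)$ be a real-valued score that is fixed by the training data and strictly increasing in $t$. An example is the fitted distribution function of a Weibull or log-normal model, which is equivalent to the pivot of \cite{qin2024}. Put $S=s(X,T)$ and $R=s(X,C)$. Then $\Delta=I(S\le R)$, so the data are current status data for the score. Suppose that $R$ has a conditional density $f(r\mid x)$.
\begin{itemize}
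\item[]{\bf Step 1.} Fit a working model $\wh f(r\mid x)$ on the training data. Choose $\omega(x,r)\in[0,1]$ such that $\omega(x,r)\wh f(r\mid x)$ does not depend on $x$.
\item[]{\bf Step 2.} Retain each calibration subject independently with probability $\omega(X_i,R_i)$.
\item[]{\bf Step 3.} Sort the $n'$ retained subjects by $R_i$, compute $\wh k$ from (\ref{eq:pk}), and put $\wh r=R_{(\wh k)}$, where $R_{(0)}=-\infty$ and $R_{(n'+1)}=\infty$. Return $\{t:s(X_{n+1},t)>\wh r\}$.
\end{itemize}
Define
\[
w(r,x)=\frac{\omega(x,r)f(r\mid x)}{E\{\omega(X,r)f(r\mid X)\}},\qquad F_S(r\mid x)=P(S\le r\mid X=x).
\]

\noindent{\bf Theorem 4.} For every $n$,
\[
|P(S_{n+1}\le\wh r)-\alpha|\le\sup_r\ \mathrm{sd}\{w(r,X)\}\,\mathrm{sd}\{F_S(r\mid X)\},
\]
where the supremum is over those $r$ at which the denominator of $w$ is positive and finite. In particular, the coverage is exactly $1-\alpha$ if $\wh f=f$, or if $s(x,\cdot)$ is the true conditional distribution function of $T$ and is continuous.

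\medskip
The error bound is a product of the errors of the two working models, with no sampling remainder. As with any weighting method, the result is informative only under overlap, so that subjects with $R$ near the relevant quantile can be retained.

The next theorem shows that conditional independence alone is not enough. It is the current status analogue of the hardness result of \cite{candes2023}, and its proof uses a standard re-sampling argument \citep[see][]{barber2020}.

\medskip
\noindent{\bf Theorem 5.} Suppose that a rule satisfies $P\{T_{n+1}\le\wh L(X_{n+1})\}\le\alpha$ under every distribution for which $T$ and $C$ are independent given $X$. Then, whenever $X$ has no atoms,
\[
P\{\wh L(X_{n+1})>(1-\Delta_{n+1})C_{n+1}\}\le\alpha .
\]
In particular, $P\{\wh L(X_{n+1})=0\}\ge P(\Delta=1)-\alpha$ for every $n$.

\subsection{Other censoring schemes}\label{sec:other}

Theorems 1 and 2 with $K=1$ need only one recorded time per subject at which the status is known, provided that these times are independent of the failure times and covariates. With irregular visits, one may select a visit at random from each subject's recorded schedule. The number of visits may vary between subjects, and the visit process needs no model. If the schedule is not recorded beyond the first positive visit, the first visit can still be used. Under type I right censoring, or double censoring with a recorded observation window, one may draw a time from the window. Exact conformal prediction is therefore possible under all these schemes when the censoring is independent.

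\subsection{Quantal response experiments}

Theorem 1(a) can be stated without failure times. Let $\Delta_1,\ldots,\Delta_n$ be independent Bernoulli variables with unknown success probabilities $\pi_1\le\cdots\le\pi_n$, and put $\pi_0=0$ and $\pi_{n+1}=1$. Taking $c_i=i$ and $P(T\le i)=\pi_i$ gives
\begin{equation}\label{eq:bern}
E(\pi_{\wh k})=\alpha .
\end{equation}
Thus, in a bioassay with fixed doses, the selected dose has expected response probability exactly $\alpha$ for every monotone dose--response curve. The values $\wh k=0$ and $\wh k=n+1$ stand for zero and infinite doses.

\section{Concluding remarks}

Exact distribution-free prediction does not require that any outcome be observed. One binary comparison per subject is enough, at times whose distribution is unknown. Interval censoring slows the rate at which the bound approaches the oracle, but it leaves the average coverage exactly at its nominal level.

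The results have limitations. As with the pivot (\ref{eq:rank}), the guarantee is marginal and equality requires randomisation. If the examinations do not reach the relevant quantile, an exact bound is often $0$ or $\infty$. The outcomes of the markers are not used, and for irregular schedules we use one visit per subject. The two bounds in Theorem~3 agree in their dependence on $n$ but not on $K$. Right censoring in which the censoring time is unrecorded after a failure, as in \cite{qin2024}, is a different observation scheme and is not covered. Finally, our results are theoretical, and we have not compared interval lengths numerically.

\appendix
\section{Appendix: proofs}

\subsection{The cyclic identity}

Condition on the examination times and put $N=n+1$. Let $B_i=1$ if subject $i$ is a marker and $B_i=0$ otherwise, with $B_{n+1}=0$. Write $O_i=(X_i,T_i,B_i)$. For Theorem~1 there are no markers and $\nu=n$.

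Let $k=k(T_{n+1})$. List the examinations $j\in\Zint$ in order, and insert an entry for the new subject immediately before each examination $k+\ell n$, $\ell\in\Zint$. Number the entries by $p\in\Zint$, with 0 for the entry inserted before examination $k$. The entries $p=\ell N$ belong to the new subject. We give them the \emph{labels} $0$, $V$ and $1$ for $\ell<0$, $\ell=0$ and $\ell>0$ respectively. Any other entry has the form $p=\ell N+i$ with $1\le i\le n$. It is the examination
\[
j(p)=k-1+\ell n+i=k-1+\lceil pn/N\rceil ,
\]
and its label is $\Delta_{j(p)}$. Let $Y_p=(X_{(p)},T_{(p)},B_{(p)})$ be the triple of the subject at entry $p$. The sequence $Y=(Y_p)$ has period $N$. Define $A_p$ by (\ref{eq:hidden}).

\medskip
\noindent{\bf Lemma 1.} (i) The vector $(Y_0,\ldots,Y_n)$ has the same law as $(O_{n+1},O_1,\ldots,O_n)$. (ii) The $A_p$ are distinct, $A_{p+N}=A_p-n$, and every entry $p\ne0$ has label $I(A_p<A_0)$.

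\medskip
\noindent{\it Proof.} (i) We have $Y_0=O_{n+1}$, and $(Y_1,\ldots,Y_n)$ is a rotation of $(O_1,\ldots,O_n)$ by an amount that depends only on $O_{n+1}$. Given $O_{n+1}$, the vector $(O_1,\ldots,O_n)$ is exchangeable.

(ii) Periodicity of $Y$ gives $A_{p+N}=A_p-n$, which also verifies the labels of the entries $\ell N$, $\ell\ne0$. If $A_p=A_q$, then $(p-q)n/N$ is an integer. Hence $N$ divides $p-q$, and so $p=q$. For $p\notin N\Zint$,
\[
\Delta_{j(p)}=1\iff k(T_{(p)})-k\le\lceil pn/N\rceil-1\iff k(T_{(p)})-k<pn/N\iff A_p<A_0 .
\]
\eop

Let $\mathcal I=\{p:B_{(p)}=0\}$, which has $\nu+1$ elements in each period. Suppose that the entries have integer \emph{positions} $\rho_p$ satisfying $\rho_{p+N}=\rho_p+Q$ for a positive integer $Q$. A \emph{cusum} of labels $y=(y_p)_{p\in\mathcal I}$ is a function $\widetilde Z$ on $\Zint$ with
\[
\widetilde Z(r)-\widetilde Z(r-1)=\sum_{p\in\mathcal I:\ \rho_p=r}(y_p-\alpha).
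\]
All label sequences below equal 0 far to the left and 1 far to the right. Their cusums therefore tend to $\infty$ in both directions, and all minima are attained. We say that the labels \emph{reject} entry $q$ if
\begin{equation}\label{eq:reject}
\min_{r\ge\rho_q}\widetilde Z(r)<\min_{r<\rho_q}\widetilde Z(r).
\end{equation}
For $q\in\mathcal I$, let $\varphi_q$ be the Lebesgue measure of the set of $v\in(0,1)$ for which $q$ is rejected by the labels $y_q=v$ and $y_p=I(A_p<A_q)$, $p\ne q$. By periodicity, $\varphi_{q+N}=\varphi_q$.

\medskip
\noindent{\bf Lemma 2.} For every $N$-periodic sequence $Y$ with $\nu+1$ non-markers in each period,
\[
\sum_{q\in\mathcal I,\ 0\le q<N}\varphi_q=\alpha(\nu+1).
\]

\noindent{\it Proof.} Fix a function $\Gamma$ on $\Zint$ with $\Gamma(r)-\Gamma(r-1)=\#\{p\in\mathcal I:\rho_p=r\}$. Then $\Gamma(r+Q)=\Gamma(r)+\nu+1$. Define a particular cusum and its minimum by
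\[
Z_y(r)=\sum_{p\in\mathcal I:\ \rho_p\le r}y_p-\alpha\Gamma(r),\qquad M(y)=\min_r Z_y(r).
\]
As a function of one label $y_q=v$, we have $M=\min(M_-,M_++v)$, where $M_-$ and $M_+$ are the minima over $r<\rho_q$ and $r\ge\rho_q$ at $v=0$. Raising $y_q$ from 0 to 1 therefore increases $M$ by the measure of $\{v\in(0,1):M_++v<M_-\}$. This is the set of $v$ for which $q$ is rejected.

For real $u$ put $y^u_p=I(A_p<u)$. The interval $[0,n)$ contains $A_q$ for exactly one $q$ in each residue class modulo $N$. When $u$ passes such an $A_q$ with $q\in\mathcal I$, the label of $q$ rises from 0 to 1, while every other label stays at $I(A_p<A_q)$. Thus $M(y^u)$ increases by $\varphi_q$, and the sum in the lemma equals $M(y^n)-M(y^0)$.

On the other hand, $y^n_p=I(A_p-n<0)=y^0_{p+N}$. Hence
\[
Z_{y^n}(r)=\sum_{p\in\mathcal I:\ \rho_p\le r+Q}y^0_p-\alpha\Gamma(r)=Z_{y^0}(r+Q)+\alpha(\nu+1).
\]
Minimising over $r$ gives $M(y^n)-M(y^0)=\alpha(\nu+1)$. \eop

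\noindent{\bf Lemma 3.} Suppose in addition that $\rho_{p+1}-\rho_p$ is a fixed function of $(Y_p,Y_{p+1})$. Under (C.1), the actual labels reject entry 0 with probability $\alpha$.

\medskip
\noindent{\it Proof.} By Lemma 1(ii) and integration over $V$, the probability is $E\varphi_0$. The number $\varphi_q$ depends on the positions and hidden scores only through their differences. It is therefore a function of $Y$, and $\varphi_q(Y)=\varphi_0\{(Y_{p+q})_{p\in\Zint}\}$.

Form $Y'$ by marking $n-\nu$ of all $N$ subjects uniformly at random and extending periodically. Its law is invariant under shifts. By Lemma 1(i), the law of $Y$ is that of $Y'$ given $B'_{(0)}=0$, an event of probability $(\nu+1)/N$. By Lemma 2,
\[
E\varphi_0(Y)=\frac{N}{\nu+1}E\{I(B'_{(0)}=0)\varphi_0(Y')\}
=\frac1{\nu+1}E\sum_{q=0}^{N-1}I(B'_{(q)}=0)\varphi_q(Y')=\alpha .
\]
\eop

\subsection{Proof of Theorem 1}

Put $Z_j=\sum_{l=1}^j(\Delta_l-\alpha)$ for $0\le j\le n$. By (\ref{eq:pk}),
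\begin{equation}\label{eq:pkcusum}
\wh p_k<\alpha\iff \min_{j\ge k-1}Z_j+V-\alpha<\min_{j\le k-1}Z_j .
\end{equation}

(a) Take $\rho_p=p$ and $Q=N$. The sequence of labels is the vector $(\Delta_1,\ldots,\Delta_{k-1},V,\Delta_k,\ldots,\Delta_n)$ with $k=k(T_{n+1})$, preceded by zeros and followed by ones. The cusum decreases along these zeros and increases along these ones, so they affect neither minimum in (\ref{eq:reject}). Entry 0 is thus rejected exactly when (\ref{eq:pkcusum}) holds. Lemma 3 gives $P(\wh p_{k(T_{n+1})}<\alpha)=\alpha$ for every $\alpha\in(0,1)$. Since $\wh p_k$ is nondecreasing in $k$, this event is $\{k(T_{n+1})\le\wh k\}=\{T_{n+1}\le c_{\wh k}\}$.

(b) If $\wh k>i+l$, then (\ref{eq:pkcusum}) with $k=i+l+1$ gives some $j\ge i+l$ with $Z_j-Z_i\le1$. When $F(c_{i+1})\ge\alpha+x$, Hoeffding's lemma shows that
\[
\exp\{-4x(Z_j-Z_i)+2x^2(j-i)\},\qquad i\le j\le n,
\]
is a supermartingale starting at 1. The maximal inequality for nonnegative supermartingales gives the first bound. If $\wh k\le i-l$, the failure of (\ref{eq:pkcusum}) at $k=i-l+1$ gives some $j\le i-l$ with $Z_i-Z_j\ge-1$. The second bound follows by applying the same argument to $\exp\{4x(Z_i-Z_j)+2x^2(i-j)\}$ as $j$ decreases from $i$. \eop

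\subsection{Proof of Theorem 2}

Let $S=g\{k(T_{n+1})\}-m(X_{n+1})$. Give examination $j$ the position $g(j)-m(X_{i(j)})$, and give entry $\ell N$ the position $S+\ell J$. Since $g$ increases by one just after each examination of a marker,
\[
\rho_{p+1}-\rho_p=B_{(p)}-m(X_{(p+1)})+m(X_{(p)}),\qquad \rho_{p+N}=\rho_p+J .
\]
Lemma 3 therefore applies with $Q=J$.

For $s\in\Zint$, let $Z_s$ be $Z$ with an additional jump at each $s+\ell J$. The jump has size $-\alpha$, $V-\alpha$ or $1-\alpha$ according as $\ell<0$, $\ell=0$ or $\ell>0$. Call $s$ \emph{rejected} if the leftmost minimiser of $Z_s$ is at least $s$. The function $Z_S$ is a cusum of the actual labels, so $S$ is rejected with probability $\alpha$. We claim that $s$ is rejected if and only if $s\le\wh s$.

To prove this, note that
\[
Z_s(r+J)-Z_s(r)=D(r)+y-\alpha(\nu+1),
\]
where $y=0$ if $r+J<s$, $y=V$ if $r<s\le r+J$, and $y=1$ if $s\le r$. The function $D$ is nondecreasing because $\Delta_{j+n}\ge\Delta_j$. By the definition of $a$,
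\[
Z_s(r+J)<Z_s(r)\ \text{ if } r<\min(a,s),\qquad
Z_s(r-J)\le Z_s(r)\ \text{ if } r\ge\max(a+J,s).
\]
The leftmost minimiser thus lies in $[\min(a,s),\max(a+J,s))$. It follows that every $s\le a$ is rejected and no $s\ge a+J$ is rejected. This also settles the cases $a=\pm\infty$.

If $a<s<a+J$, the leftmost minimiser lies in $[a,a+J)$. On this range $Z_s(r)=Z(r)+(V-\alpha)I(r\ge s)$ up to a constant, so $s$ is rejected exactly when (\ref{eq:window}) holds. The left side of (\ref{eq:window}) is nondecreasing in $s$ and the right side is nonincreasing. The claim follows.

Finally, $t\le b_l$ if and only if $g\{k(t)\}\le l$. Hence $\{S\le\wh s\}=\{T_{n+1}\le\wh L_\alpha(X_{n+1})\}$, and this event has probability $\alpha$.

The two one-sided statements give the lower bound on two-sided coverage. For equality, fix $m$, the markers and $V$. Rejection of $s$ means that for each $r'<s$ there is an $r\ge s$ with $Z_s(r)-Z_s(r')<0$. These differences decrease in $\alpha$. Thus $\wh L_\alpha$ is nondecreasing in $\alpha$, and the two error events are disjoint. \eop

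\subsection{Proof of Theorem 3}

{\it Part (a).} The absolute constant $C_0$ may change from line to line. For $t\in(0,\infty]$ and all real $u$, we have $t\le G^{-1}(u)$ if and only if $G(t)\le u$. List the numbers $U_i+\ell$, for markers $i$ and $\ell\in\Zint$, as $\cdots<u_0<0<u_1<\cdots$. Then $b_l=G^{-1}(u_l)$ and $u_{l+J}=u_l+1$. Put
\[
\varepsilon=J^{-1}+\max_l|u_l-l/J| .
\]
The Dvoretzky--Kiefer--Wolfowitz inequality \citep{massart1990} bounds the probability that the maximum exceeds $z$ by $2e^{-2Jz^2}$. Hence $E\varepsilon^2\le4/J$. Also, for all $r$ and $x$,
\begin{equation}\label{eq:clock}
|u_{r+m(x)}-r/J-\mu(x)|\le\varepsilon .
\end{equation}
So the event $\{T_{n+1}\le\wh L_\alpha(X_{n+1})\}$ lies between the events $\{W_{n+1}\le\wh s/J\pm\varepsilon\}$. Since $|H-\alpha|\le|\overline H-\alpha|/\eta$,
\[
d(\wh L_\alpha,L^*_\alpha)\le\sum_{\pm}E|H(\wh s/J\pm\varepsilon)-\alpha|\le\frac2\eta\,E\big\{|\overline H(\wh s/J)-\alpha|+\kappa\varepsilon\big\}.
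\]
It suffices to prove that, for $0<z\le\eta/5$,
\begin{equation}\label{eq:tail}
P\{|\overline H(\wh s/J)-\alpha|>5z\}\le C_0\Big(\frac{\kappa}{n_*z^3}+\frac{1+\kappa^2}{n_*z^2}\Big).
\end{equation}
Indeed, the probability vanishes for larger $z$, and integrating the minimum of 1 and the right side gives the theorem.

Put $h_0=z/\kappa$. We may assume $n_*h_0\ge1$, since otherwise (\ref{eq:tail}) is trivial. Choose $\lambda$ with $H(\lambda)=\alpha+z$, and set $r_1=\lceil J(\lambda+h_0)\rceil$ and $r_2=\lfloor J(\lambda+4h_0)\rfloor$. For $r\ge r_1$ write $h=(r-r_1)/J$. As $h_0\ge1/J$, every $r\ge r_2$ has $h\ge h_0$.

If $\overline H(\wh s/J)>\alpha+5z$, then $\wh s\ge r_2$ by (C.3), so $r_2$ is rejected. The new subject contributes at most $h+1$ jumps in $(r_1,r]$, each of absolute size at most one. Consequently
\begin{equation}\label{eq:event}
Z(r)-Z(r_1)\le h+1\quad\text{for some $r$ with }h\ge h_0 .
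\end{equation}

For a non-marker $i$, put $m_i=m(X_i)$ and $\xi_i=I(W_i\le\lambda)-\alpha$, so that $E\xi_i=z$. Let $N_i(r)$ be the number of $\ell\in\Zint$ with $u_{r_1+m_i}<U_i+\ell\le u_{r+m_i}$. It counts the examinations of subject $i$ with position in $(r_1,r]$. On the event $\varepsilon\le h_0$, (\ref{eq:clock}) shows that each of these has $U_i+\ell>\lambda+\mu(X_i)$, so its indicator is at least $I(W_i\le\lambda)$. On that event,
\[
\frac{Z(r)-Z(r_1)}{\nu}\ge h\bar\xi+\Xi(r),\qquad \Xi(r)=\frac1\nu\sum_i\xi_i\{N_i(r)-h\},
\]
where $\bar\xi$ is the average of the $\xi_i$. Then (\ref{eq:event}) implies
\begin{equation}\label{eq:three}
z\le|\bar\xi-z|+\sup_{h\ge h_0}\frac{|\Xi(r)|}{h}+\frac{1+1/h_0}{\nu}.
\end{equation}

We next show that
\begin{equation}\label{eq:max}
E\max_{r_1<r\le r_1+l}\Xi(r)^2\le\frac{C_0\,l}{Jn_*},\qquad l\ge1 .
\end{equation}
As $\Xi$ has period $J$, we may take $l\le J$. Let $\Lambda_i(r)=u_{r+m_i}-u_{r_1+m_i}$, and split $N_i-h$ into $N_i-\Lambda_i$ and $\Lambda_i-h$.

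The markers cut $(0,1)$ into $J+1$ exchangeable spacings. Given $X_i$ and for $j\le J$, the length $\Lambda_i(r_1+j)$ is the sum of the first $j$ or $j+1$ spacings, read cyclically from a fixed starting spacing. The successive partial sums are distributed as $\zeta_j/\zeta_{J+1}$, where the $\zeta_j$ are partial sums of iid standard exponential variables. These ratios are independent of $\zeta_{J+1}$, and $E\zeta_{J+1}^2\ge(J+1)^2$. By Doob's inequality,
\[
(J+1)^2E\max_{j\le l+1}\Big(\frac{\zeta_j}{\zeta_{J+1}}-\frac j{J+1}\Big)^2
\le E\max_{j\le l+1}\Big(\zeta_j-\frac{j\zeta_{J+1}}{J+1}\Big)^2\le10(l+1).
\]
Both $j/(J+1)$ and $(j+1)/(J+1)$ are within $1/J$ of $j/J$. Hence $E\max_r\{\Lambda_i(r)-h\}^2\le C_0l/J^2$. By convexity and $|\xi_i|\le1$, the same bound holds for $\nu^{-1}\sum_i\xi_i\{\Lambda_i(r)-h\}$.

Given the markers' examination times and all the $(X_i,T_i)$, the $N_i(\cdot)$ are independent nondecreasing processes with values in $\{0,1\}$ and means $\Lambda_i(\cdot)$. Symmetrise with random signs, and apply Doob's inequality with the subjects ordered by their jump times. This gives
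\[
E\max_{r_1<r\le r_1+l}\Big[\sum_i\xi_i\{N_i(r)-\Lambda_i(r)\}\Big]^2\le16\sum_iE\Lambda_i(r_1+l)\le\frac{32\nu l}{J}.
\]
Dividing by $\nu^2$ and combining the two parts proves (\ref{eq:max}).

Summing (\ref{eq:max}) over the ranges $2^jh_0\le h<2^{j+1}h_0$, $j\ge0$, yields
\[
E\sup_{h\ge h_0}\{\Xi(r)/h\}^2\le C_0/(n_*h_0).
\]
The right side of (\ref{eq:three}) therefore has second moment at most $C_0\{1/n_*+1/(n_*h_0)\}$. Markov's inequality and $P(\varepsilon>h_0)\le4\kappa^2/(Jz^2)$ now give (\ref{eq:tail}) for the upper deviation.

For the lower deviation, take $H(\lambda)=\alpha-z$, $r_1=\lfloor J(\lambda-h_0)\rfloor$, $r_2=\lceil J(\lambda-4h_0)\rceil$ and $h=(r_1-r)/J$. If $\overline H(\wh s/J)<\alpha-5z$, then $r_2$ is not rejected. So $Z(r_1)-Z(r)\ge-(h+1)$ for some $r$ with $h\ge h_0$. When $\varepsilon\le h_0$, every examination of subject $i$ with position at most $r_1$ has indicator at most $I(W_i\le\lambda)$. Put $\xi_i=\alpha-I(W_i\le\lambda)$ and let $N_i(r)$ count positions in $(r,r_1]$. We obtain (\ref{eq:three}) again, and the rest of the argument is unchanged.

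\medskip
\noindent{\it Part (b).} Without covariates, $d(\wh L,L^*_\alpha)=E|F(\wh L)-\alpha|$. Work on the scale $y=t/K$. Put $\beta=\min(\alpha,1-\alpha)$ and $\delta=(\beta/8)(nK^2)^{-1/3}$, so that $\delta\le\beta/(8K)$. On $[0,1]$ consider
\[
F_0(y)=y,\qquad F_1(y)=y+(\delta-|y-\alpha|/2)_+ .
\]
Both have density at most $2/K$ on the original scale. For every $y$,
\[
|F_0(y)-\alpha|+|F_1(y)-\alpha|\ge\delta/2,
\]
since either $|y-\alpha|\ge\delta$ or $F_1(y)-F_0(y)\ge\delta/2$.

A subject has at most one examination in $(\alpha-2\delta,\alpha+2\delta)$, and has one with probability $4\delta K$. In that case the two adjacent censoring intervals have $F_0$-probability at least $\beta/(2K)$, and their probabilities change by at most $\delta$ under $F_1$. No other probability changes. The $\chi^2$ divergence for one subject is therefore at most $16K^2\delta^3/\beta$. The Kullback--Leibler divergence for the sample is then at most $16nK^2\delta^3/\beta\le1/128$. By Pinsker's inequality, the total variation distance is at most $1/16$. The two risks thus sum to at least $(\delta/2)(15/16)$, and the larger is at least $\delta/5$. \eop

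\subsection{Proof of Theorem 4}

Let $\gamma$ be the supremum in the theorem, and put $F_S(r)=P(S\le r)$. Condition on the retained set and its values $R_{(1)}\le\cdots\le R_{(n')}$. The corresponding indicators are independent. By conditional independence of $T$ and $C$, an indicator at $R=r$ has success probability
\[
E\{w(r,X)F_S(r\mid X)\}=F_S(r)+\mathrm{cov}\{w(r,X),F_S(r\mid X)\}.
\]
This is within $\gamma$ of $F_S(r)$ by the Cauchy--Schwarz inequality.

Put $\pi_i=\{F_S(R_{(i)})-\gamma\}_+$ for $1\le i\le n'$, with $\pi_0=0$ and $\pi_{n'+1}=1$. This sequence is nondecreasing. Couple the indicators with independent Bernoulli$(\pi_i)$ variables that are no larger, and let $\wh k^-$ be computed from the latter with the same $V$. By monotonicity of (\ref{eq:pk}), $\wh k\le\wh k^-$. Hence
\[
F_S(\wh r)\le\pi_{\wh k}+\gamma\le\pi_{\wh k^-}+\gamma .
\]
Identity (\ref{eq:bern}), which is immediate when $n'=0$, gives $P(S_{n+1}\le\wh r)=EF_S(\wh r)\le\alpha+\gamma$. Using $\pi_i=\min\{F_S(R_{(i)})+\gamma,1\}$ and the reverse coupling gives the lower bound $\alpha-\gamma$.

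If $\wh f=f$, then $w=1$. If $s(x,\cdot)$ is the true continuous conditional distribution function, then $F_S(r\mid x)$ does not depend on $x$. In either case the covariance vanishes, and the argument applies with $\gamma=0$. \eop

\subsection{Proof of Theorem 5}

Fix $\epsilon>0$ and put $T'=\min\{T,(1-\Delta)C+\epsilon\}$. Then $I(T'\le C)=\Delta$, so replacing $T$ by $T'$ does not change the observed data. Draw $M$ independent copies of $(X,T',C)$. Their covariates are almost surely distinct. Under their empirical distribution, $T'$ and $C$ are therefore functions of $X$, and hence conditionally independent given $X$. The rule is valid under this empirical distribution.

A sample of size $n+1$ from it has no repeated index with probability at least $1-(n+1)^2/M$. Given that there is no repetition, and averaging over the $M$ copies, the sample is iid from the law of $(X,T',C)$. Letting $M\to\infty$ gives $P\{T'_{n+1}\le\wh L(X_{n+1})\}\le\alpha$, and so
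\[
P\{\wh L(X_{n+1})\ge(1-\Delta_{n+1})C_{n+1}+\epsilon\}\le\alpha .
\]
Let $\epsilon\downarrow0$ to obtain the first statement. It implies $P\{\Delta_{n+1}=1,\ \wh L(X_{n+1})>0\}\le\alpha$, which gives the second. \eop

\begin{thebibliography}{99}

\bibitem[Ayer et~al.(1955)]{ayer1955}
Ayer, M., Brunk, H.~D., Ewing, G.~M., Reid, W.~T., and Silverman, E. (1955). An empirical distribution function for sampling with incomplete information. {\em Annals of Mathematical Statistics}, 26:641--647.

\bibitem[Barber(2020)]{barber2020}
Barber, R.~F. (2020). Is distribution-free inference possible for binary regression? {\em Electronic Journal of Statistics}, 14:3487--3524.

\bibitem[Cand\`es et~al.(2023)]{candes2023}
Cand\`es, E., Lei, L., and Ren, Z. (2023). Conformalized survival analysis. {\em Journal of the Royal Statistical Society, Series B}, 85:24--45.

\bibitem[Chernozhukov et~al.(2018)]{chernozhukov2018}
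Chernozhukov, V., W\"uthrich, K., and Zhu, Y. (2018). Exact and robust conformal inference methods for predictive machine learning with dependent data. In {\em Conference on Learning Theory}.

\bibitem[Davidov et~al.(2025)]{davidov2025}
Davidov, H., Feldman, S., Shamai, G., Kimmel, R., and Romano, Y. (2025). Conformalized survival analysis for general right-censored data. In {\em International Conference on Learning Representations}.

\bibitem[Dimitriadis et~al.(2023)]{dimitriadis2023}
Dimitriadis, T., D\"umbgen, L., Henzi, A., Puke, M., and Ziegel, J. (2023). Honest calibration assessment for binary outcome predictions. {\em Biometrika}, 110:663--680.

\bibitem[Farina et~al.(2025)]{farina2025}
Farina, R., Tchetgen~Tchetgen, E.~J., and Kuchibhotla, A.~K. (2025). Doubly robust and efficient calibration of prediction sets for right-censored time-to-event outcomes. arXiv:2501.04615.

\bibitem[Garc\'ia Meixide et~al.(2024)]{meixide2024}
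Garc\'ia Meixide, C., Kosorok, M.~R., and Matabuena, M. (2024). Uncertainty quantification for intervals. arXiv:2408.16381.

\bibitem[Gibbs et~al.(2025)]{gibbs2025}
Gibbs, I., Cherian, J.~J., and Cand\`es, E.~J. (2025). Conformal prediction with conditional guarantees. {\em Journal of the Royal Statistical Society, Series B}, 87:1100--1126.

\bibitem[Groeneboom and Wellner(1992)]{gw1992}
Groeneboom, P. and Wellner, J.~A. (1992). {\em Information Bounds and Nonparametric Maximum Likelihood Estimation}. Birkh\"auser.

\bibitem[Gui et~al.(2024)]{gui2024}
Gui, Y., Hore, R., Ren, Z., and Barber, R.~F. (2024). Conformalized survival analysis with adaptive cut-offs. {\em Biometrika}, 111:459--477.

\bibitem[Holmes and Marandon(2024)]{holmes2024}
Holmes, C. and Marandon, A. (2024). Two-sided conformalized survival analysis. arXiv:2410.24136.

\bibitem[Kim et~al.(2021)]{kim2021}
Kim, S., Fay, M.~P., and Proschan, M.~A. (2021). Valid and approximately valid confidence intervals for current status data. {\em Journal of the Royal Statistical Society, Series B}, 83:438--452.

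\bibitem[Liu et~al.(2025)]{liu2025}
Liu, W., de~Paula, \'A., and Tamer, E. (2025). Prediction sets and conformal inference with interval outcomes. arXiv:2501.10117.

\bibitem[Loots and Coolen(2026)]{loots2026}
Loots, M.~T. and Coolen, F.~P.~A. (2026). Nonparametric predictive inference for interval-censored data: M-functions anchored to the self-consistent estimator. arXiv:2611.34045.

\bibitem[Massart(1990)]{massart1990}
Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. {\em Annals of Probability}, 18:1269--1283.

\bibitem[Qin et~al.(2024)]{qin2024}
Qin, J., Piao, J., Ning, J., and Shen, Y. (2024). Conformal predictive intervals in survival analysis: a re-sampling approach. arXiv:2408.06539.

\bibitem[Romano et~al.(2019)]{romano2019}
Romano, Y., Patterson, E., and Cand\`es, E. (2019). Conformalized quantile regression. In {\em Advances in Neural Information Processing Systems}, volume~32.

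\bibitem[Sen and Xu(2015)]{sen2015}
Sen, B. and Xu, G. (2015). Model based bootstrap methods for interval censored data. {\em Computational Statistics and Data Analysis}, 81:121--129.

\bibitem[Sesia and Svetnik(2025)]{sesia2025}
Sesia, M. and Svetnik, V. (2025). Doubly robust conformalized survival analysis with right-censored data. In {\em International Conference on Machine Learning}.

\bibitem[Soloff et~al.(2024)]{soloff2024}
Soloff, J.~A., Xiang, D., and Fithian, W. (2024). The edge of discovery: controlling the local false discovery rate at the margin. {\em Annals of Statistics}, 52:580--601.

\bibitem[Vovk et~al.(2005)]{vovk2005}
Vovk, V., Gammerman, A., and Shafer, G. (2005). {\em Algorithmic Learning in a Random World}. Springer.

\bibitem[Vovk and Petej(2014)]{vovk2014}
Vovk, V. and Petej, I. (2014). Venn--Abers predictors. In {\em Conference on Uncertainty in Artificial Intelligence}.

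\end{thebibliography}

\end{document}
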